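\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Multispecies TASEP with Arbitrary Rates]
{KPZ Fluctuations for the Multispecies \\ TASEP with Arbitrary Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the multispecies TASEP in which every pair of classes has its own
exchange rate. For general rates, no stationary distribution, monotone coupling
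or integrable structure is known. We prove that for all rates an explicit linear
combination of the currents converges to the KPZ fixed point, when space and
time are measured by two other explicit combinations of the currents. The same
holds for every local rule by which particles overtake one another. For periodic
initial conditions we deduce a Tracy--Widom law at deterministic times and
positions. On a ring, we find an exact linear relation among the stationary
currents, again for all rates.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

In a multispecies totally asymmetric simple exclusion process (TASEP), each site
of a line or a ring holds a particle of some class, and neighbors $a\;b$ with
$a<b$ trade places at a rate $r(a,b)$. Ayyer and Linusson \cite{AL} studied the
rates $r(a,b)=x_a$ introduced by Lam and Williams \cite{LW}. The stationary
distribution of that chain is now well understood. Its multiline queue formula
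was proved by Arita and Mallick \cite{AM}, and its Schubert positivity by Defant
\cite{D}. Behind such results is the Yang--Baxter equation, which holds for the
additive rates $r(a,b)=x_a-y_b$, see Cantini \cite{C16}. From four classes on,
additive rates form a proper subspace of the space of all rates, and very little
is known outside it.

Exactly solvable rates are studied largely in the belief that their large scale
behavior is shared by all rates. In this paper we prove a statement of that
kind. For \emph{every} choice of rates, a certain linear combination of the
currents converges, as a field in space and time and for general initial
conditions, to the Kardar--Parisi--Zhang (KPZ) fixed point. This is
Theorem~\ref{T:main}. The rates are fixed, and they need not be close to solvable
ones. In fact, if the last class is regarded as vacant, the other classes may
exchange by any local rule, in both directions.

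For such a process not even the mean currents are known, so the theorem cannot be
centered in the usual way. We measure space and time by two further linear
combinations of the currents. In these coordinates the limit has no model
dependent constants at all. For periodic initial conditions we can return to
deterministic times and positions, and we obtain the exponent $1/3$ and the GOE
Tracy--Widom law, see Theorem~\ref{T:GOE}. A simple version of the same argument
gives an exact identity for the stationary currents on a ring, see
Theorem~\ref{T:ring}.

The starting point is Weber's theorem \cite{W} that two exponential servers in
series can be interchanged. Maga and T\'oth \cite{MT} recently used a form of it,
due to Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS}, to show
that the time needed by one finite group of particles to pass another has a law
which is unaffected by overtaking within the groups. They deduced a law of large
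numbers for a sorting time. Theirs is the closest earlier work, and that
observation is also the basic one here. In the bulk of the system, however, no
group is closed. The classes that pass a given place are selected by the
overtaking rule, in a way that we cannot compute and that is correlated with the
fluctuations. We deal with this by a local martingale argument
(Section~\ref{S:mart}), which we restart finitely many times with a newly chosen
group of auxiliary particles. Restarting costs nothing in the limit, because the
limit depends on the group only through three linear forms
(Section~\ref{S:LPP}).

\subsection{Background on fluctuations} \label{S:backg}
The KPZ fixed point was constructed by Matetski, Quastel and Remenik \cite{MQR}
as the limit of the TASEP with one species. It is driven by the directed
landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}, which is the limit of
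exponential last passage percolation \cite{DV}.

For systems with several conserved quantities, nonlinear fluctuating
hydrodynamics \cite{FSS,S} predicts that suitable linear combinations, the normal
modes, generically have KPZ fluctuations. For rates that depend only on the order
of the classes, the full scaling limit is known \cite{ACH}. Chen, de Gier, Hiki,
Sasamoto and Usui \cite{CGHSU} proved a Tracy--Widom limit for an integrable
model with two species and unequal rates. There are also results under weak
asymmetry for models with product invariant measures, such as \cite{CGMO}. With
three classes all rates are additive. The currents were computed in that case by
Cantini \cite{C08}, and the parameter $z$ below is one of the Riemann invariants
found by Cantini and Zahra \cite{CZ}.

Our theorem covers each mode of the process in \cite{AL}, and the two extreme
modes for general $r(a,b)$. We do not treat the intermediate modes for general
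rates or the joint law of different modes. Nor do we prove that our space and
time coordinates are asymptotically deterministic.

\section{Multispecies Exclusion Processes and Their Heights} \label{S:def}

\subsection{TASEP with overtaking}
A configuration is a word $\eta\in\{0,1,\dots,n\}^\Z$. The letter $0$ is a
{\bf vacancy}, and $a\ge1$ is a {\bf particle} of class $a$. Bond $j$ joins the
sites $j$ and $j+1$. Our particles move to the right.

\begin{definition} \label{D:model}
Fix $x_1,\dots,x_n>0$. A {\bf TASEP with overtaking} has two kinds of moves at
each bond. A {\bf hop} $a\;0\to0\;a$ has rate $x_a$. An {\bf overtaking}
$a\;b\to b\;a$, for distinct $a,b\ge1$, has a rate which is an arbitrary
nonnegative function of the letters within a fixed distance of the bond, the same
function for all bonds. The process without overtaking is called {\bf frozen}.
\end{definition}

The multispecies TASEP with classes $1,\dots,n+1$ and arbitrary rates $r(a,b)>0$
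is an example: rename class $n+1$ as $0$ and put $x_a=r(a,n+1)$. It is an example
in a second way, by reflecting space and taking class $1$ as the vacancy. When
$r(a,b)=x_a$ one may choose any $i$ and merge all classes above $i$ into the
vacancy.

\subsection{Three linear forms}
Let $e_0,\dots,e_n$ be the standard basis of $\Z^{n+1}$. Inequalities and
positive and negative parts $V^\pm$ are taken coordinatewise, and $|V|$ is the
$\ell^1$ norm. A {\bf path} is a sequence in $\Z^{n+1}$ with steps in
$\{e_0,-e_1,\dots,-e_n\}$. We encode $\eta_t$ by the path $\gamma_t$ with
$\gamma_0(0)=0$ and
\[
\gamma_t(j)-\gamma_t(j-1)=\begin{cases} e_0,&\eta_t(j)=0,\\
-e_a,&\eta_t(j)=a\ge1,\end{cases}
\]
where a move at bond $j$ changes only $\gamma_t(j)$. A hop adds $e_0+e_a$ and an
overtaking adds $e_a-e_b$. Thus $\gamma_t(j)-\gamma_0(j)$ is the vector of
integrated currents through bond $j$, with vacancies counted leftwards.

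Fix $z$ with $0<z<x_{\min}:=\min_a x_a$. Put $\alpha_0=1/z$ and
$\alpha_a=1/(x_a-z)$, and define
\[
L(V)=\sum_{a=0}^n\alpha_aV_a,\qquad
X(V)=\alpha_0^2V_0-\sum_{a=1}^n\alpha_a^2V_a,\qquad
\Theta(V)=\sum_{a=0}^n\alpha_a^3V_a .
\]
The {\bf height} of the point $\gamma_t(j)$ is
\[
H(j,t)=t-L(\gamma_t(j)).
\]
The form $X$ will measure space and $\Theta$ will measure time. Note that
\begin{equation} \label{E:dX}
X(\gamma_t(j))-X(\gamma_t(j-1))=\alpha_{\eta_t(j)}^2>0 .
\end{equation}
Let $j_t(\xi)$ be the first bond $j$ with $X(\gamma_t(j))\ge\xi$.

\subsection{The KPZ fixed point}
The directed landscape $\cL(y,\theta;y',\theta')$, $\theta<\theta'$, is a random
continuous function with a translation invariant law. It is independent over
disjoint time intervals, and consecutive intervals compose by maximizing the sum
over the intermediate position \cite{DOV}. By \cite[Corollary 10.7]{DOV}, for each
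$\tau_0$ there is a finite random $\Xi$ with
\begin{equation} \label{E:land}
\Big|\cL(y,0;y',\tau)+\frac{(y-y')^2}{\tau}\Big|\le\Xi\,\tau^{1/4}(1+|y|+|y'|)
\qquad(0<\tau\le\tau_0).
\end{equation}
Write $\cL_\tau f(y')=\sup_y\{f(y)+\cL(y,0;y',\tau)\}$. The {\bf KPZ fixed point}
started from $\fh_0$ is $\fh(\theta,\cdot)=\cL_\theta\fh_0$.

Functions $f_K$ converge to an upper semicontinuous $f$ in the {\bf hypograph
sense} if $\limsup f_K(y_K)\le f(y)$ whenever $y_K\to y$, and for each $y$ some
such sequence has $f_K(y_K)\to f(y)$.

Let $K\to\infty$ along a sequence, and take a deterministic initial configuration
for each $K$. We assume that the functions
\begin{equation} \label{E:init}
y\longmapsto K^{-1/3}H\big(j_0(2K^{2/3}y),0\big)
\end{equation}
are at most $A(1+|y|)$ for a constant $A$, and converge in the hypograph sense to
some $\fh_0\not\equiv-\infty$.

\begin{theorem} \label{T:main}
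Consider any TASEP with overtaking, with initial conditions as above. The
processes can be coupled with the KPZ fixed point $\fh$ started from $\fh_0$ so
that the following hold for every $T>0$.
\begin{enumerate}
\item With probability tending to one, for all $t\le TK$ and all $j$ with
$|X(\gamma_t(j))|\le K^{0.7}$,
\[
t\min_{a\ge0}\alpha_a^2-O(K^{0.7})\le\Theta(\gamma_t(j))\le
t\max_{a\ge0}\alpha_a^2+O(K^{0.7}).
\]
\item For every compact set $\mathcal K\subset(0,\infty)\times\R$,
\[
\sup\left|\frac{H(j,t)}{K^{1/3}}-
\fh\Big(\frac{\Theta(\gamma_t(j))}{K},\frac{X(\gamma_t(j))}{2K^{2/3}}\Big)\right|
\longrightarrow0
\]
in probability. The supremum is over all $t\le TK$ and $j\in\Z$ for which the
argument of $\fh$ lies in $\mathcal K$.
\end{enumerate}
\end{theorem}

By (1) and \eqref{E:dX}, the arguments in (2) become dense in $\mathcal K$ when
$T$ is large.

\smallskip\noindent
{\bf Example.} Fill the sites $j\le0$ with particles in any order and leave the
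others vacant. Then every $z$ is allowed, and $\fh_0$ is $0$ at the origin and
$-\infty$ elsewhere. So $\fh(1,\cdot)$ is the parabolic Airy$_2$ process, and
$\fh(1,0)$ has the GUE Tracy--Widom law.

\smallskip
Now let $\eta_0$ have period $d$, with $m_a\ge1$ letters $a$ in a period for
$0\le a\le n$. Let $z$ be the unique solution in $(0,x_{\min})$ of
\[
\frac{m_0}{z}=\sum_{a=1}^n\frac{m_a}{x_a-z}.
\]
For $P=\gamma_0(d)$ this says that $L(P)=0$. Put
$\widetilde\Theta=\Theta-\frac{\Theta(P)}{X(P)}X$. Let
$Y(j,t)=H(j,t)/\widetilde\Theta(\gamma_t(j))^{1/3}$, or $Y(j,t)=0$ if
$\widetilde\Theta(\gamma_t(j))\le0$.

\begin{theorem} \label{T:GOE}
Consider any TASEP with overtaking, started from such a periodic word. Let $\chi$
have the GOE Tracy--Widom law. For every bounded continuous $f$,
\[
\lim_{t\to\infty}\frac1{X(P)}\sum_{j=1}^d
\E\Big[\alpha_{\eta_t(j)}^2\,f\big(Y(j,t)\big)\Big]=\E f(2^{-2/3}\chi).
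\]
Moreover, $t^{-1/3}H(0,t)$ is tight as $t\to\infty$, and each of its limit laws
is unbounded both above and below.
\end{theorem}

Both theorems are proved in Section~\ref{S:proof}.

\section{Exchanging two adjacent particles} \label{S:swap}

In the frozen process each particle is an exponential server, and the vacancies
directly to its right are its queue. A hop sends one vacancy to the queue of the
particle behind. The next lemma is Weber's theorem \cite{W}. We include a proof
because we also need it on a ring. The kernel in the proof is a version of the
swap map of Petrov and Saenz \cite{PS}.

\begin{lemma} \label{L:swap}
Consider the frozen process with finitely many particles, on a ring or on a line.
On a line, vacancies may also reach the first particle at prescribed times.
Suppose that two particles are adjacent initially. Exchanging their classes does
not change the joint law of the hopping times of the rear one of the two and of
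all particles outside the pair.
\end{lemma}

\begin{proof}
Let $k$ be the number of vacancies in the two queues and $q$ the number in the
rear queue. We display only the dependence of a function $f$ on $q$. Let $f^*$
denote $f$ evaluated after a departure from the pair has been recorded and passed
on. If the front rate is $x$ and the rear rate is $x'$, the pair contributes
\[
A_{x,x'}f(q)=x\one_{q<k}\big(f(q+1)-f(q)\big)+x'\one_{q>0}\big(f^*(q-1)-f(q)\big)
\]
to the generator. By symmetry assume $\rho=x'/x\le1$. Let
$\PP(\Gamma\ge i)=\rho^i$ for $i\ge0$, and put
\[
\Lambda f(q)=\E f(\min(q,\Gamma))=f(0)+\sum_{i=1}^q\rho^i\big(f(i)-f(i-1)\big).
\]
Applying $\Lambda$ to the two terms of $A_{x',x}f$ gives, respectively,
\begin{gather*}
x'\rho^q\one_{q<k}\big(f(q+1)-f(q)\big)+(x-x')\big(\Lambda f(q)-f(0)\big),\\
\one_{q>0}\big(x'\Lambda f^*(q-1)-x\Lambda f(q)+(x-x')f(0)\big).
\end{gather*}
Their sum is $A_{x,x'}\Lambda f(q)$. No other move involves $q$, so $\Lambda$
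intertwines the two evolutions. It fixes the states with $q=0$ and commutes with
multiplication by functions that do not depend on $q$. Hence, starting from
$q=0$, the variables other than $q$ have the same law as a process in both
systems.
\end{proof}

\subsection{Currents on a ring}
The following result is not needed later, but it shows the mechanism in its
simplest form. Take a ring with $m_0\ge1$ vacancies and $m_a\ge1$ particles of
class $a$, at least two particles in all. Let $\mathbf v$ be the list containing
$1/x_a$ with multiplicity $m_a$, and let $h_k$ be the complete homogeneous
symmetric polynomial.

\begin{theorem} \label{T:ring}
For every overtaking rule and every stationary distribution, the mean net
currents $J_a$ of the classes through a bond satisfy
\[
\sum_{a=1}^n h_{m_0}(\mathbf v,1/x_a)\,J_a=h_{m_0-1}(\mathbf v).
\]
\end{theorem}

\begin{proof}
Number the places in the cyclic order of the particles, with place $i+1$ behind
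place $i$. Place $i$ has a class $c_i$ and a queue length $g_i$, and it has made
$D_i(t)$ hops by time $t$. The frozen process is a cyclic queueing network, with
stationary weights $\prod_i x_{c_i}^{-g_i}$. Its hopping rate $Z$ per place and
its mean queue length $q_a$ at a particle of class $a$ are therefore given by
\[
Z=\frac{h_{m_0-1}(\mathbf v)}{h_{m_0}(\mathbf v)},\qquad
1+q_a=\frac{h_{m_0}(\mathbf v,1/x_a)}{h_{m_0}(\mathbf v)}.
\]
Let $\psi_i=\lim_{t\to\infty}(\E D_i(t)-Zt)$, computed for the frozen process as
a function of the initial state. Then $D_0+\psi_0-Zt$ is a martingale for the
frozen process. Since $D_0-D_1$ is the increment of $g_1$, we have
$\psi_0=\psi_1+q_{c_1}-g_1$.

By Lemma~\ref{L:swap}, an overtaking leaves $\psi_0$ unchanged unless it is
between places $0$ and $1$, and in that case it leaves $\psi_1$ unchanged. So if
class $a$ in place $1$ overtakes class $b$, then $\psi_0$ changes by $q_b-q_a$.
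Let $F_a(t)$ be the net number of passages of class $a$ from place $1$ to place
$0$. It follows that $D_0+\sum_aq_aF_a+\psi_0-Zt$ is a martingale for the process
with overtaking.

The sum $D_0+\sum_aq_aF_a$ is the increment of the form $V_0+\sum_aq_aV_a$ at the
bond just behind place $0$. This form is periodic along the path, because
$\sum_am_aq_a=m_0$. We may thus evaluate it at a fixed bond instead, with a
bounded error. The vacancy current is $\sum_aJ_a$, so $\sum_a(1+q_a)J_a=Z$.
\end{proof}

\noindent
{\bf Example.} For the chain on three sites in \cite[Figure 1]{AL}, the
stationary weights give $J_1=x_1/3$ and $J_2=x_1(x_2-x_1)/(3(2x_1+x_2))$. Indeed
$(2/x_1+1/x_2)J_1+(1/x_1+2/x_2)J_2=1$.

\section{The frozen process} \label{S:LPP}

From now on $c,C$ are positive constants that may depend on the rates, on $z$ and
on other fixed parameters, but not on $K$ or $m$. A quantity is {\bf negligible}
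if it is smaller than every power of $K^{-1}$, uniformly in the variables
involved. An event holds {\bf with overwhelming probability} (w.o.p.) if its
complement has negligible probability.

\subsection{Last passage times}
For $V\ge0$, take an array of independent exponential weights with $V_0$ columns
and with $V_a$ rows of rate $x_a$ for each $a\ge1$. Let $G(V)$ be the largest
weight of an up-right path between opposite corners, or $0$ if the array is
empty. By Lemma~\ref{L:swap}, its law does not depend on the order of the rows.

Let $(N_j)_{j\in I}$ be a finite path and let $M\ge N_j$ for all $j$. We call $M$
a {\bf target}. We {\bf complete} the word of the path by adding a block of
particles on its left, in any order, until the particle coordinates reach those
of $M$, and a block of vacancies on its right. A vacancy is numbered by the
$0$-coordinate just after its step. Give each pair of a particle and a vacancy an
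independent exponential weight with the rate of the particle. Let $G(N_j\to M)$
be the last passage time of the array formed by the particles to the left of bond
$j$ and the vacancies to its right with numbers at most $M_0$. It has the law of
$G(M-N_j)$. By the usual last passage representation, the time at which the last
particle of the frozen process passes vacancy $M_0$ is
\begin{equation} \label{E:lpp}
\max_{j\in I}G(N_j\to M).
\end{equation}
This holds jointly for targets that differ only in their $0$-coordinates. We use
the same notation for other rectangles of an array, and we put
$\hG(N\to M)=G(N\to M)-L(M-N)$.

For $0<w<x_{\min}$ let
\[
L_w(V)=\frac{V_0}w+\sum_{a=1}^n\frac{V_a}{x_a-w}.
\]
At $w=z$ this function and its first two derivatives are $L$, $-X$ and $2\Theta$.
Fix a compact interval $W\subset(0,x_{\min})$ with $z$ in its interior. For
nonzero $V\ge0$ define the {\bf penalty} $\pi(V)=L(V)-\min_{w\in W}L_w(V)$. On
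compact intervals $\partial_w^2L_w(V)$ is comparable to $|V|$. Taylor's formula
gives
\begin{equation} \label{E:pen}
\pi(V)\ge c\frac{X(V)^2}{|V|},\qquad
\pi(V)=\frac{X(V)^2}{4\Theta(V)}\Big(1+O\Big(\frac{|X(V)|}{|V|}\Big)\Big).
\end{equation}
The second formula is for $|X(V)|\le c_0|V|$, where $c_0$ is small enough that
the minimum is then attained in the interior of $W$.

\begin{lemma} \label{L:tails}
Let $V\ge0$, $1\le|V|\le m$, $w\in W$ and $u\ge0$, and let $c_0$ be small.
\begin{enumerate}
\item $\PP\big(G(V)>L_w(V)+um^{1/3}\big)\le Ce^{-cu}$.
\item If $|\partial_wL_w(V)|\le c_0|V|$, then
\[
\PP\Big(G(V)<\min_{0<v<x_{\min}}L_v(V)-um^{1/3}\Big)\le Ce^{-cu}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use an identity of Rains \cite{R}, with the proof from \cite{EJS}. Let
$\lambda=cm^{-1/3}$ and $v=w+\lambda/2$. Add a boundary row with weights of rate
$v$, and a boundary column with weights of rate $x_a-v$ in the rows of class $a$.
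Let $S$ be the total weight of this column and $G'\ge G(V)$ the new last passage
time. By Burke's theorem, applied row by row as in \cite{BCS}, $G'-S$ is a sum of
$V_0$ independent exponential variables of rate $v$. Tilting the measure by
$e^{-\lambda S}$ does not affect $G(V)$. Hence
\begin{align*}
\E e^{\lambda G(V)}\le\frac{\E e^{\lambda(G'-S)}}{\E e^{-\lambda S}}
&=\Big(\frac v{v-\lambda}\Big)^{V_0}\prod_{a\ge1}
\Big(\frac{x_a-v+\lambda}{x_a-v}\Big)^{V_a}\\
&=\exp\int_{w-\lambda/2}^{w+\lambda/2}L_s(V)\,ds
\le e^{\lambda L_w(V)+C\lambda^3m}.
\end{align*}
Now apply Markov's inequality.

(2) The minimizer $v$ lies in a fixed compact subinterval of $(0,x_{\min})$. The
integers $l_a=\lfloor V_av^2/(x_a-v)^2\rfloor$ have sum between $V_0-n$ and
$V_0$. Sort the rows by class and place blocks of size $V_a\times l_a$ corner to
corner. Then $G(V)$ is at least the sum of their last passage times. Each block
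is homogeneous and has bounded size or bounded aspect ratio. So it satisfies the
required lower tail bound around $(\sqrt{V_a}+\sqrt{l_a})^2/x_a$, by
\cite[Theorem 2]{LR}. These numbers add up to $L_v(V)+O(1)$.
\end{proof}

The next proof uses the device of stepping back to a distant point, as in
\cite{BSS}.

\begin{lemma} \label{L:max}
Let $(N_j)$ be a path with $N_j\le M$ and $cm\le|M-N_j|\le Cm$ for all $j$, and
fix $\eps\in(0,1)$. With probability at least $1-Ce^{-cu}$,
\[
\hG(N_j\to M)\le-(1-\eps)\pi(M-N_j)+um^{1/3}\qquad\text{for all }j.
\]
The corresponding bound holds for passage times from a fixed point to the points
of a path.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Cut the path into groups of about $m^{2/3}$
consecutive points. Fix a group and a point $N$ in it, and let $w$ minimize
$L_w(M-N)$ over $W$. Within the group $\partial_wL_w$ varies by $O(m^{2/3})$, so
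uniform convexity gives
\begin{equation} \label{E:group}
L_w(M-N_j)\le L(M-N_j)-\pi(M-N_j)+Cm^{1/3}.
\end{equation}
Choose $U\ge0$ with $|U|$ comparable to $m$ and $\partial_wL_w(U)=O(1)$. Extend
the array of the group by independent weights back to $N-U$.

For $i,j$ in the group, the rectangles $N-U\to N_i$ and $N_j\to M$ are disjoint.
Indeed, a common row would force $i<j$, and a common column would force $j<i$.
Condition on all rectangles of the second kind, and suppose that
$G(N_j\to M)>L_w(M-N_j)+um^{1/3}$ for some $j$ in the group. By
Lemma~\ref{L:tails}(2) and superadditivity, with conditional probability at least
$1/2$,
\[
G(N-U\to M)>L_w(M-N+U)+(u-C)m^{1/3}.
\]
By Lemma~\ref{L:tails}(1), the event we supposed has probability at most
$Ce^{-cu}$.

Apply this with $u$ increased by $\eps m^{-1/3}$ times the least penalty in the
group, and use \eqref{E:group}. By \eqref{E:dX} and \eqref{E:pen}, the least
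penalty in the $k$th group from the one where $|X(M-N_j)|$ is smallest is at
least $c(k-1)^2m^{1/3}$. So the probabilities can be summed. The last assertion
follows by rotating the array.
\end{proof}

\subsection{The limit of the frozen process}
We use the following result for one class. It is \cite[Theorem 1.7]{DV} in the
direction with $\alpha_a^2/\alpha_0^2$ columns per row, written in our
coordinates.

\begin{theorem}[Dauvergne and Vir\'ag, \cite{DV}] \label{T:DV}
Let all rows have class $a$, and let $N,N'\in\Z e_0+\Z e_a$. Regard
$K^{-1/3}\hG(N\to N')$ as a function of
\[
\Big(\frac{X(N)}{2K^{2/3}},\frac{\Theta(N)}K;
\frac{X(N')}{2K^{2/3}},\frac{\Theta(N')}K\Big).
\]
Then it converges in law to $\cL$, uniformly on compact sets.
\end{theorem}

Fix $y_1,\dots,y_r\in\R$. A {\bf test function} is a Lipschitz function
$\phi:\R^r\to[0,1]$ which is nonincreasing in each variable and, for some $B$, is
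unchanged when each variable $s_i$ is replaced by $\max(s_i,-B)$. Put
\[
P_\tau\phi(f)=\E\,\phi\big(\cL_\tau f(y_1),\dots,\cL_\tau f(y_r)\big).
\]
The {\bf profile} of a path at time $t$ is the function
$f(y)=K^{-1/3}(t-L(N))$, where $N$ is the first point with $X(N)\ge2K^{2/3}y$. We
set it to $-\infty$ for $|y|>K^{0.01}$.

\begin{proposition} \label{P:frozen}
For each $K$ take a time $t$, a path $(N_j)$ on which $X$ runs from below
$-K^{0.7}$ to above $K^{0.7}$, and targets $M^1,\dots,M^r$ with the same particle
coordinates. Let $N_*$ be a point of the path with $X(N_*)=O(1)$. Suppose that
all coordinates of all $M^i-N_j$ lie in $[cK,CK]$, and that
\begin{gather*}
X(M^i)=2K^{2/3}y_i+O(1),\qquad\Theta(M^i-N_*)=\tau K+o(K),\\
t-L(N_j)\le C\big(K^{1/3}+K^{-1/3}|X(N_j)|\big).
\end{gather*}
Put $S^i=\max_j\{t-L(N_j)+\hG(N_j\to M^i)\}$, and let $f_K$ be the profile. Then
for every test function $\phi$,
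\[
\E\,\phi\big(K^{-1/3}S^1,\dots,K^{-1/3}S^r\big)-P_\tau\phi(f_K)\longrightarrow0 .
\]
\end{proposition}

The point is that the proportions of the classes in $M^i-N_*$ do not appear in
the conclusion. Since the sequence of data is arbitrary, the convergence is
uniform over such data.

\begin{proof}
By passing to subsequences we may assume that $(M^i-N_*)_a/K\to\mu_a$ for
$a\ge1$. By Lemma~\ref{L:max} and \eqref{E:pen}, when $R$ is large, with
probability close to one all points with $|X|>2RK^{2/3}$ contribute less than
$-BK^{1/3}$ to $S^i$. By \eqref{E:land} the same is true on the side of the
landscape. So we may fix $R$ and keep only the $O(K^{2/3})$ points with
$|X|\le2RK^{2/3}$.

Next we move these points to a common row. Choose $N_j^-\le N_j\le N_j^+$ with
$X(N_j^\pm)=X(N_j)+O(1)$, where $N_j^+$ has the particle coordinates of the left
end of the shortened path and $N_j^-$ those of its right end. Extend the array by
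independent weights as needed. Lemma~\ref{L:tails}(2) with $m=O(K^{2/3})$ and
superadditivity give, w.o.p.\ for all $i$ and $j$,
\[
\hG(N_j^+\to M^i)-K^{1/4}\le\hG(N_j\to M^i)\le\hG(N_j^-\to M^i)+K^{1/4}.
\]
Since $\phi$ is monotone and Lipschitz, it suffices to prove the claim with
$\hG(N_j^\pm\to M^i)$ in the definition of $S^i$, for either sign.

After this change the variables $S^i+L(M^i)$ are departure times from a series of
initially empty queues with prescribed arrival times. By Lemma~\ref{L:swap} we
may sort the rows by class. The array then consists of $n$ independent
homogeneous slabs. By Theorem~\ref{T:DV}, the passage times across slab $a$
converge to a landscape of duration $\mu_a(\alpha_a^3+\alpha_0\alpha_a^2)$. As
$X(M^i-N_*)=o(K)$, these durations add up to $\tau$.

It remains to compose the slabs. Fix a starting point and a target. The centered
passage time between them is at least $-O(K^{1/3})$ in probability, by
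Lemma~\ref{L:tails}(2). Apply Lemma~\ref{L:max} on both sides of the line between
two slabs. It shows that the maximizing path crosses this line at
$|X|=O(K^{2/3})$ in probability. Maximizing paths to a common target are ordered,
so the bound for the two extreme starting points gives it for all of them. The
composition therefore involves only compact sets. We conclude that
$K^{-1/3}\hG(N_j^\pm\to M^i)$ converges in law to $\cL(y,0;y_i,\tau)$, jointly in
$i$ and uniformly in $y=X(N_j)/(2K^{2/3})$. This proves the claim.
\end{proof}

\section{A martingale for the process with overtaking} \label{S:mart}

We return to the process of Theorem~\ref{T:main}, with its filtration $(\cF_t)$.

\subsection{Frames}
Let $\beta>0$ be a small constant. A {\bf frame} at time $s$ consists of a
central bond $j_*$, an integer $m$ with $K^{0.75}\le m\le CK$, and finitely many
positions $\xi_i$ within $2K^{0.7}$ of $X(\gamma_s(j_*))$. Its window is
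$I=\{j:|j-j_*|\le\beta m\}$. Its targets $M^i$ have $M^i_a=\gamma_s(j_*)_a+m$ for
$a\ge1$, and $M^i_0$ is chosen so that $X(M^i)=\xi_i+O(1)$. The time $s$ may be a
stopping time, and the frame may depend on $\cF_s$. For $t\ge s$ put
\[
S_t^i=\max_{j\in I}\big\{H(j,t)+\hG(\gamma_t(j)\to M^i)\big\},\qquad
\Phi_t=\E\big[\varphi(S_t^1,\dots,S_t^r)\mid\cF_t\big].
\]
Here $\varphi$ is measurable with values in $[0,1]$, and the weights are sampled
afresh given $\gamma_t$. We set $\Phi_t=0$ if the passage times are undefined. By
\eqref{E:lpp}, $S_t^i+L(M^i)$ is the time at which target $i$ would be reached if
we completed the word in the window at time $t$ and ran the frozen process from
then on.

\begin{proposition} \label{P:mart}
There is $\beta>0$, depending only on the rates and $z$, with the following
properties.
\begin{enumerate}
\item W.o.p., throughout $s\le t\le s+\beta^3m$, all coordinates of
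$M^i-\gamma_t(j)$ with $j\in I$ lie in $[cm,Cm]$, and the values of $X$ at the
two ends of $I$ lie on opposite sides of the $\xi_i$, at distance at least
$c\beta m$.
\item Suppose that $H(j,s)\le\beta^3m$ at both ends of $I$, and that $\varphi$ is
unchanged when each variable $s_i$ is replaced by $\max(s_i,-\beta^3m)$. Then
$\E[\Phi_\sigma\mid\cF_s]-\Phi_s$ is negligible for every stopping time $\sigma$
with $s\le\sigma\le s+\beta^3m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The rates are bounded. So w.o.p.\ no bond of $I$ has more than $C\beta^3m$ moves
in the given time interval. We stop the process if this fails. Together with
\eqref{E:dX} this gives (1) for small $\beta$, with constants that do not depend
on $\beta$.

Let $N$ be any point at a bounded distance from an end of the path
$(\gamma_t(j))_{j\in I}$. Then $t-L(N)\le C\beta^3m$, while
$\pi(M^i-N)\ge c\beta^2m$ by \eqref{E:pen}. For small $\beta$,
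Lemma~\ref{L:tails}(1) shows that w.o.p.
\begin{equation} \label{E:ends}
t-L(N)+\hG(N\to M^i)<-\beta^3m .
\end{equation}
Such a term does not affect $\varphi$.

Write $\Phi_t=\Phi(\gamma_t,t)$. By conditioning on the first hop of the frozen
process we see that $\Phi$ is Lipschitz in $t$, and that for almost every $t$,
\begin{equation} \label{E:back}
\partial_t\Phi+\sum_{\text{hops}}(\text{rate of the hop})\cdot
(\text{change of }\Phi)=0 .
\end{equation}
The sum is over the possible hops of the completed word, and all of these are at
bonds of $I$. We compare it with the generator of the true process.

A hop at an interior bond of $I$ gives the same term in both. An overtaking at an
interior bond exchanges two adjacent particles of the completed word, so it does
not change $\Phi$, by Lemma~\ref{L:swap}. A move outside $I$ does not change
$\Phi$ either.

There remain the true moves and the frozen hops at the two end bonds. Before and
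after such a move, the maximum in \eqref{E:lpp} is over the same interior points
and a bounded number of points satisfying \eqref{E:ends}. The joint law of the
passage times from the interior points is unchanged. Indeed, only the order of
the rows to the left of all of them can differ, and Lemma~\ref{L:swap} applies to
the completion of the interior path. So each of these moves changes $\Phi$ by a
negligible amount.

By \eqref{E:back}, the drift of $\Phi_t$ under the true process is negligible.
Dynkin's formula gives (2).
\end{proof}

\subsection{An upper bound for the height}
Fix $T$. Constants may now depend on $T$ and on the initial conditions.

\begin{lemma} \label{L:upper}
For each stopping time $\sigma\le TK$ there is a tight sequence of random
variables $A_K$ such that
\[
H(j,\sigma)\le A_K\big(K^{1/3}+K^{-1/3}|X(\gamma_\sigma(j))|\big)
\quad\text{whenever }|X(\gamma_\sigma(j))|\le K^{1.05}.
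\]
Moreover, w.o.p., for all $t\le TK$,
\begin{equation} \label{E:upper}
H(j,t)\le K^{0.34}+CK^{-1/3}|X(\gamma_t(j))|
\quad\text{whenever }|X(\gamma_t(j))|\le K^{1.05}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be an integer with $|k|\le K^{0.4}$. Take the frame at time $0$ with the
single position $\xi=kK^{2/3}$, central bond $j_0(\xi)$ and
$m=\lceil TK/\beta^3\rceil$. By the assumption on \eqref{E:init}, the heights at
the ends are $o(K)$. Let $\varphi$ be the indicator of $(b,\infty)$, where
$b=K^{1/3}(C_1(1+|k|)+u)$. For large $C_1$, the same assumption and
Lemma~\ref{L:max} give $\Phi_0\le Ce^{-cu}$.

Suppose that some point of $\gamma_\sigma$ has $|X-\xi|\le K^{2/3}$ and height at
least $b+C_2K^{1/3}$. For large $C_2$ we then have $\Phi_\sigma\ge1/2$, by
Lemma~\ref{L:tails}(2). By Proposition~\ref{P:mart}, this event has probability
at most $Ce^{-cu}$ plus a negligible term.

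For the first claim take $u=B(1+|k|)$ with $B$ large and sum over $k$. For the
second take $u=K^{0.005}$, and let $\sigma$ be the first time at which
\eqref{E:upper} fails, or $TK$ if that is earlier.
\end{proof}

\subsection{The clock}
Overtaking can carry a class backwards, so it is not obvious that $\Theta$
increases with time. We deduce this from the following inequality.

\begin{lemma} \label{L:speed}
W.o.p.\ the following holds for all $s\le t\le TK$ and all points $N=\gamma_s(j)$
and $N'=\gamma_t(j')$ of norm at most $K^2$. Put $V=N'-N$. If $V^+\ne0$ and
$|X(V^+)|\le c_0|V^+|$, then
\begin{equation} \label{E:speed}
H(j',t)-H(j,s)\ge L(V^-)-\pi(V^+)-2K^{0.001}|V^+|^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Number a particle of class $a$ by the $a$-coordinate just before its step, and a
vacancy by the $0$-coordinate just after its step. The moves preserve these
numbers. Fix $N$ and a nonzero $U\ge0$ with $|X(U)|\le c_0|U|$. For each $a\ge0$,
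mark the letters $a$ with numbers in $(N_a,N_a+U_a]$, assuming that they exist,
and erase all other letters.

The marked word changes in two ways. Two adjacent particles may be exchanged, or
a particle of class $a$ may hop, at rate at most $x_a$. Consider the probability
that the frozen process, started from the current marked word, has moved all
particles past all vacancies by a fixed deadline. This probability is unchanged
by an exchange, by Lemma~\ref{L:swap}. A hop does not decrease it, by
\eqref{E:lpp}. In view of \eqref{E:back}, it is a supermartingale. Hence, from
any integer time at which all marked particles are to the left of all marked
vacancies, the time needed to reverse this order stochastically dominates $G(U)$.
By Lemma~\ref{L:tails}(2) it is at least $L(U)-\pi(U)-K^{0.001}|U|^{1/3}$
w.o.p. This holds simultaneously for the polynomially many choices of $N$, $U$
and the integer time.

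Now take $U=V^+$. The marked letters exist, because the range of each coordinate
along the path does not change with time. At time $s$, bond $j$ has all marked
particles on its left and all marked vacancies on its right. They were therefore
in this order at time $\lfloor s\rfloor$ as well. At time $t$, bond $j'$
separates them in the opposite order. So
\[
t-s+1\ge L(V^+)-\pi(V^+)-K^{0.001}|V^+|^{1/3}.
\]
Since $H(j',t)-H(j,s)=t-s-L(V^+)+L(V^-)$, this is \eqref{E:speed}.
\end{proof}

The {\bf core} at time $t$ is the set of points of $\gamma_t$ with
$|X|\le K^{0.7}$.

\begin{lemma} \label{L:clock}
W.o.p., for all $s\le t\le TK$ and all core points $N=\gamma_s(j)$ and
$N'=\gamma_t(j')$,
\begin{equation} \label{E:clock}
(t-s)\min_{a\ge0}\alpha_a^2-CK^{0.7}\le\Theta(N'-N)\le
(t-s)\max_{a\ge0}\alpha_a^2+CK^{0.7}.
\end{equation}
If $K^{0.9}\le t-s\le2K^{0.9}$, then also
\begin{equation} \label{E:short}
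H(j',t)\ge H(j,s)-CK^{-0.9}X(N'-N)^2-K^{0.31}.
\end{equation}
\end{lemma}

\begin{proof}
We work on the event that \eqref{E:upper} and \eqref{E:speed} hold and that each
bond $|i|\le K^2$ has at most $CK$ moves before time $TK$. Then core bonds have
$|j|\le CK$.

Suppose first that $H(j,s)\ge-CK^{0.7}$. Put $V(i)=\gamma_t(i)-N$, so that
$|V(j)|\le CK$. The function $i\mapsto X(V(i)^+)$ is nondecreasing with bounded
steps. We claim that it changes sign between $j-C_1K$ and $j+C_1K$ for large
$C_1$. Among the $C_1K$ sites to the left of bond $j$, either half are vacant or
half are occupied. In the first case $V(j-C_1K)^+_0=0$. In the second the
particle coordinates dominate. Among the $C_1K$ sites to the right, at least
$cC_1K$ are vacant, since otherwise the height would violate \eqref{E:upper}. So
there the $0$-coordinate dominates, and the claim follows.

Choose $i$ in this range with $X(V(i)^+)=O(1)$. Then
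\[
H(i,t)\ge H(j,s)+L(V(i)^-)-K^{0.34}.
\]
This follows from \eqref{E:speed}, or directly from the definition of $H$ if
$|V(i)^+|$ is bounded. By \eqref{E:upper} the left side is at most $CK^{2/3}$.
Hence $|V(i)^-|\le CK^{0.7}$ and $H(i,t)\ge-CK^{0.7}$. It also follows that
$X(\gamma_t(i))=O(K^{0.7})$, so every core point at time $t$ is within
$O(K^{0.7})$ steps of $\gamma_t(i)$. Therefore
\begin{equation} \label{E:neg}
|(N'-N)^-|\le CK^{0.7},\qquad H(j',t)\ge-CK^{0.7}.
\end{equation}

Since $\fh_0\not\equiv-\infty$, some core point at time $0$ satisfies our
supposition. By \eqref{E:neg} all core points at all times then satisfy it, with
a larger constant. So \eqref{E:neg} holds for all pairs.

Put $V=N'-N$. All core heights are $O(K^{0.7})$, so $L(V^+)=t-s+O(K^{0.7})$. This
gives \eqref{E:clock}. In the situation of \eqref{E:short}, $|V^+|$ is comparable
to $K^{0.9}$, and \eqref{E:pen} gives
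\[
\pi(V^+)\le CK^{-0.9}\big(X(V)^2+|V^-|^2\big)\le CK^{-0.9}X(V)^2+L(V^-).
\]
So \eqref{E:short} follows from \eqref{E:speed}.
\end{proof}

\section{Regularity of the height} \label{S:reg}

The martingale sees maxima of the height, so by itself it cannot exclude narrow
dips. The next estimate excludes them.

\begin{proposition} \label{P:reg}
Given $T$, $R$ and $\eps_0>0$, there is $B$ with the following property. For each
$\delta>0$ and all large $K$, with probability at least $1-\eps_0$,
\[
\max\big(H(j',t),-K^{0.39}\big)\ge
H(j,s)-B\frac{(\xi'-\xi)^2}{t-s}-BK^{1/12}(t-s)^{1/4}
\]
whenever $0\le s\le t-\delta K$, $t\le TK$, and $\xi=X(\gamma_s(j))$ and
$\xi'=X(\gamma_t(j'))$ lie in $[-RK^{2/3},RK^{2/3}]$.
\end{proposition}

\begin{proof}
For $\nu>0$ and $\xi=O(K^{2/3})$, let $Q_t(\xi,\nu)$ be the larger of $-K^{0.39}$
and
\[
\max_{\gamma_t(j)\text{ in the core}}
\Big\{H(j,t)-\frac{(X(\gamma_t(j))-\xi)^2}{4\nu}\Big\}.
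\]
It is nondecreasing in $\nu$, and the Cauchy--Schwarz inequality gives
\begin{equation} \label{E:shift}
Q_t(\xi',\nu+\nu')\ge Q_t(\xi,\nu)-\frac{(\xi'-\xi)^2}{4\nu'} .
\end{equation}
We show that $\nu$ can be reduced at little cost as time passes.

\smallskip\noindent\emph{Step 1.}
There are $q<1$ and $c_1>0$ such that, for $K^{0.8}\le\nu\le TK$ and fixed times
$s<t\le TK$ with $c_1\nu\le t-s\le2c_1\nu$,
\begin{equation} \label{E:step}
\PP\big(Q_t(\xi,q\nu)<Q_s(\xi,\nu)-u\nu^{1/3}\big)\le Ce^{-cu}+\text{negligible}.
\end{equation}
We may assume that $u\le K^{0.01}$ and $Q_s(\xi,\nu)>-K^{0.39}$. Put
\[
\vartheta=\sum_{a=1}^n(\alpha_a^3+\alpha_0\alpha_a^2),\qquad
c_1=\frac{\beta^3}{2\vartheta}.
\]
Take the frame at time $s$ with central bond $j_s(0)$, position $\xi$ and
$m=\lfloor(1+\eps)\nu/\vartheta\rfloor$. The hypothesis on the ends holds by
\eqref{E:upper}. For core points $N$ at time $s$ we have
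$\Theta(M-N)=(1+\eps+o(1))\nu$. By \eqref{E:clock}, at time $t$ we have
$\Theta(M-N)\le(1+\eps-c_2)\nu$ on the core, where $c_2\in(0,1)$ does not depend
on $\eps$. Choose $\eps$ so small that
\[
q:=\frac{1+2\eps-c_2}{1-\eps}<1 .
\]
By \eqref{E:pen}, core points satisfy
\begin{align*}
\pi(M-N)&\le(X(N)-\xi)^2/(4\nu)+O(1)&&\text{at time }s,\\
(1-\eps)\pi(M-N)&\ge(X(N)-\xi)^2/(4q\nu)-O(1)&&\text{at time }t.
\end{align*}
For points of the window outside the core, \eqref{E:upper} and \eqref{E:pen} give
$H-(1-\eps)\pi\le-cK^{0.4}$.

Let $\varphi$ be the indicator of $(-\infty,b)$, where
$b=Q_s(\xi,\nu)-u\nu^{1/3}$. Lemma~\ref{L:tails}(2), applied to the maximizing
point, gives $\Phi_s\le Ce^{-cu}$. If $Q_t(\xi,q\nu)<b-C_1\nu^{1/3}$ with $C_1$
large, then $\Phi_t\ge1/2$ by Lemma~\ref{L:max}. Proposition~\ref{P:mart} now
gives \eqref{E:step}.

\smallskip\noindent\emph{Step 2.}
Let $\kappa>0$ be small, and let $[s,s+D]$ be a dyadic subinterval of $[0,TK]$
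with $D=2^{-i}TK\ge K^{0.85}$. A bounded number of applications of \eqref{E:step}
reduces $\nu$ from $2\kappa D$ to at most $\kappa D/16$. They take time at most
$2\kappa Dc_1/(1-q)\le D/2$. A bounded number of further applications, each with
$\nu=\kappa D/16$, fills the rest of the interval. So, with probability at least
$1-Ce^{-cu}$ up to a negligible term,
\[
Q_{s+D}(\xi,\kappa D/16)\ge Q_s(\xi,2\kappa D)-uD^{1/3}.
\]
Take $u=B_12^{i/12}$ with $B_1$ large. Sum over all $i$, all dyadic intervals,
and all $\xi$ in a grid of mesh $D^{2/3}$ covering $[-RK^{2/3},RK^{2/3}]$. There
are $O(2^{5i/3})$ terms for each $i$. Then use \eqref{E:shift} at both ends to
leave the grid. We find that with probability at least $1-\eps_0/2$, for all
these intervals and all $|\xi|\le RK^{2/3}$,
\begin{equation} \label{E:dyadic}
Q_{s+D}(\xi,\kappa D/8)\ge Q_s(\xi,\kappa D)-CB_1K^{1/12}D^{1/4}.
\end{equation}

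\smallskip\noindent\emph{Step 3.}
Let $s,t,\xi,\xi'$ be as in the statement. Take the Whitney decomposition of
$(s+K^{0.9},t-K^{0.9})$ into dyadic intervals. The distance of each interval from
the complement is between one and four times its length, neighbors have lengths
within a factor of four, and each length occurs a bounded number of times. Keep
the intervals that contain a point at distance at least $K^{0.86}$ from the
complement. Their union is an interval $[s_1,t_1]$. Their lengths are at least
$K^{0.85}$, the first and last are at most $K^{0.86}$, and the longest is
comparable to $t-s$.

By \eqref{E:short}, $Q_{s_1}(\xi,\kappa D)\ge H(j,s)-2K^{0.31}$, where $D$ is the
first length. Apply \eqref{E:dyadic} to the intervals in turn. This is possible
because $\kappa D/8$ is less than $\kappa$ times the next length. At the start of
a longest interval, change $\xi$ to $\xi'$ by \eqref{E:shift} with $\nu'$
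comparable to $t-s$. The total loss is at most
\[
C(\xi'-\xi)^2/(t-s)+CB_1K^{1/12}(t-s)^{1/4}.
\]
We arrive at $Q_{t_1}(\xi',\nu)$ with $\nu\le K^{0.86}$. Either this equals
$-K^{0.39}$, or \eqref{E:short} applied to its maximizing point gives
$H(j',t)\ge Q_{t_1}(\xi',\nu)-K^{0.31}$. This completes the proof.
\end{proof}

\section{Convergence to the KPZ fixed point} \label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (1) is \eqref{E:clock} with $N=\gamma_0(0)=0$. For part (2) we may take $T$
as large as we like. The process $\Theta(\gamma_t(j_t(0)))$ starts at $0$ and has
bounded jumps. Let $\sigma_\theta$ be the first time it is at least $\theta K$,
and let $f_\theta^K$ be the profile at that time. By \eqref{E:clock}, w.o.p.\
$\sigma_{\theta_2}-\sigma_{\theta_1}$ is comparable to $(\theta_2-\theta_1)K$ for
fixed $\theta_1<\theta_2$. We truncate these stopping times when needed, which
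changes nothing w.o.p.

\smallskip\noindent\emph{Step 1.}
Let $0\le\theta_1<\theta_2<\theta$, and let $\phi$ be a test function. We claim
that
\begin{equation} \label{E:markov}
\E\big[P_{\theta-\theta_2}\phi(f_{\theta_2}^K)\mid\cF_{\sigma_{\theta_1}}\big]
-P_{\theta-\theta_1}\phi(f_{\theta_1}^K)\longrightarrow0\qquad\text{in }L^1 .
\end{equation}
Suppose first that $\theta_2-\theta_1\le c_3(\theta-\theta_1)$, where $c_3$ is a
small constant depending only on the rates and $z$. Take the frame at time
$s=\sigma_{\theta_1}$ with central bond $j_s(0)$, positions $2K^{2/3}y_i$ and
$m=\lfloor(\theta-\theta_1)K/\vartheta\rfloor$. Its targets have
$\Theta(M^i)=\theta K+o(K)$, and $\sigma_{\theta_2}\le s+\beta^3m$ w.o.p. Let
$\varphi(\cdot)=\phi(K^{-1/3}\,\cdot)$. By \eqref{E:upper},
Proposition~\ref{P:mart} applies. By part (1) of that proposition and
Lemma~\ref{L:upper}, Proposition~\ref{P:frozen} applies at both times, with
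probability as close to one as we wish. So
$\Phi_{\sigma_{\theta_l}}-P_{\theta-\theta_l}\phi(f^K_{\theta_l})\to0$ in
probability for $l=1,2$. This proves \eqref{E:markov} in this case.

Neither term of \eqref{E:markov} refers to the frame. In general we can therefore
divide $[\theta_1,\theta_2]$ into finitely many such steps, use a new frame for
each step, and add up.

\smallskip\noindent\emph{Step 2.}
The upper semicontinuous functions $\R\to[-\infty,\infty]$ form a compact
metrizable space under hypograph convergence. We identify a profile with its upper
semicontinuous envelope. Let $(f_\theta)$ be a subsequential limit in law of
$(f^K_\theta)$, jointly over rational $\theta\ge0$. Then $f_0=\fh_0$. By
Lemma~\ref{L:upper}, each $f_\theta$ is almost surely bounded above by a multiple
of $1+|y|$. By \eqref{E:land}, $P_\tau\phi$ is continuous on each set
$\{f\le A(1+|y|)\}$. So \eqref{E:markov} passes to the limit.

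Test functions determine finite-dimensional laws, and $\cL_\tau f$ is either
continuous or identically $-\infty$. Hence, conditionally on
$(f_\theta)_{\theta\le\theta_1}$ and for every $\delta>0$,
\[
\cL_\delta f_{\theta_2}\quad\text{has the same law as}\quad
\cL_{\theta_2-\theta_1+\delta}f_{\theta_1},
\]
where the landscape is independent of $(f_\theta)$. By \eqref{E:land},
$\cL_\delta f\to f$ in the hypograph sense as $\delta\to0$. So $f_{\theta_2}$ has
the conditional law of $\cL_{\theta_2-\theta_1}f_{\theta_1}$. Thus $(f_\theta)$
is the KPZ fixed point at rational times, and the whole sequence converges. By
Skorokhod's representation we may couple the processes with $\fh$ so that almost
surely $f_\theta^K\to\fh(\theta,\cdot)$ in the hypograph sense for all rational
$\theta>0$.

\smallskip\noindent\emph{Step 3.}
Fix $\eps_0$, and let $B$ be given by Proposition~\ref{P:reg} with $R$ large. Let
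$\delta>0$ be small and rational. Consider a point $\gamma_t(j)$ whose rescaled
coordinates $(\theta,y)$ lie in $\mathcal K$. Choose $\theta_-<\theta<\theta_+$
in $\delta\Z$, each at a distance between $\delta$ and $2\delta$ from $\theta$.
By \eqref{E:clock}, both $t-\sigma_{\theta_-}$ and $\sigma_{\theta_+}-t$ are
comparable to $\delta K$.

Hypograph convergence to a continuous limit implies that the maxima
\[
F_\pm^K=\sup_{|y'-y|\le\delta}f^K_{\theta_\pm}(y')
\]
converge to the corresponding maxima of $\fh(\theta_\pm,\cdot)$, uniformly for
$y$ in a compact set. In particular they stay bounded, so the cutoff $-K^{0.39}$
in Proposition~\ref{P:reg} plays no role. Apply that proposition to
$[\sigma_{\theta_-},t]$ and to $[t,\sigma_{\theta_+}]$. It gives
\[
F_-^K-CB\delta^{1/4}\le K^{-1/3}H(j,t)\le F_+^K+CB\delta^{1/4},
\]
simultaneously for all such points, with probability at least $1-\eps_0-o(1)$.
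Since $\fh$ is uniformly continuous near $\mathcal K$, part (2) follows by
letting $K\to\infty$, then $\delta\to0$, and then $\eps_0\to0$.
\end{proof}

At a deterministic time the value of the clock $\Theta$ is random, and it may be
correlated with the height. For periodic initial conditions, averaging in space
removes this difficulty.

\begin{proof}[Proof of Theorem~\ref{T:GOE}]
The law of $(\gamma_t(j))_j$ is invariant under $\gamma\mapsto\gamma(\cdot+d)-P$,
and $L(P)=\widetilde\Theta(P)=0$. So the law of $\xi\mapsto Y(j_t(\xi),t)$ is
periodic with period $X(P)$. By \eqref{E:dX}, the set of $\xi$ with $j_t(\xi)=j$
is an interval of length $\alpha^2_{\eta_t(j)}$. Summing over translates, we
obtain
\begin{equation} \label{E:transport}
\sum_{j=1}^d\E\Big[\alpha^2_{\eta_t(j)}f\big(Y(j,t)\big)\Big]
=\int_0^{X(P)}\E f\big(Y(j_t(\xi),t)\big)\,d\xi .
\end{equation}
In particular the weights in the theorem define a probability measure, and we may
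assume that $f$ is Lipschitz. By periodicity, for every fixed $R$ the expression
in the theorem equals
\[
\E\,\frac1R\int_0^Rf\big(Y(j_t(2t^{2/3}y),t)\big)\,dy+o(1).
\]

Apply Theorem~\ref{T:main} with $K=t$. The initial height is bounded, so
$\fh_0=0$. On the range of integration, $\Theta/t$ and $\widetilde\Theta/t$ are
within $o(1)$ of a single random number. With probability tending to one, this
number lies in a fixed interval $[c,C]\subset(0,\infty)$. It therefore suffices
to show that
\begin{equation} \label{E:erg}
\sup_{c\le\theta\le C}\left|\frac1R\int_0^R
f\big(\theta^{-1/3}\fh(\theta,y)\big)\,dy-\E f(2^{-2/3}\chi)\right|
\longrightarrow0
\end{equation}
in probability as $R\to\infty$.

For fixed $\theta$, the process $\theta^{-1/3}\fh(\theta,\cdot)$ is a rescaled
Airy$_1$ process \cite{MQR}. Its marginal law is that of $2^{-2/3}\chi$ \cite{J},
and it is ergodic \cite{P}. This gives \eqref{E:erg} on any finite grid of values
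of $\theta$. By stationarity in $y$, the mean error made by passing to a grid is
at most the mean of the largest oscillation of
$\theta\mapsto f(\theta^{-1/3}\fh(\theta,0))$ over a cell of the grid. This bound
does not depend on $R$, and it tends to zero with the mesh. So \eqref{E:erg}
holds, and the first assertion follows.

The argument for \eqref{E:transport} applies equally to the indicator of the
event $\widetilde\Theta(\gamma_t(j))/t\notin[c,C]$. The weights $\alpha_a^2$ are
bounded above and below, so this event has vanishing probability for
$1\le j\le d$. Also $H(j,t)-H(0,t)$ is bounded for these $j$. The second
assertion now follows from the first, since $\chi$ is finite and its law is
unbounded in both directions.
\end{proof}

\end{document}
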